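\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\Ca}{\mathcal C}
\newcommand{\one}{\mathbf 1}

\title[Stalks with property $(V)$ and $\ell_\infty(E)$]{Stalks with property $(V)$ and $\ell_\infty(E)$ beyond super-reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Answering a question of Kucher, Li, Luo, Wu and Zhou proved that $\ell_\infty(E)$ has Pe{\l}czy\'nski's property $(V)$ when $E$ is super-reflexive. We show that it suffices for every separable space elementarily equivalent to $E$ to have property $(V)$. No weaker hypothesis invariant under elementary equivalence is possible. The main step is that a uniformly separable function module over any compact space has property $(V)$ if and only if all its stalks do. It follows that $\ell_\infty(E)$ has property $(V)$ and is Grothendieck when $E$ is Tsirelson's original space or an $\ell_p$-sum of von Neumann algebras, $1<p<\infty$. We also show that the natural characterization by ultrapowers cannot be proved in ZFC. Under the axiom of constructibility, there is a separable reflexive space $E$ all of whose ultrapowers are Grothendieck spaces with property $(V)$, while $\ell_\infty(E)$ has neither property.
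\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A Banach space is \emph{Grothendieck} when the weak-$*$ null sequences in its dual are weakly null. For dual spaces this is implied by Pe{\l}czy\'nski's property $(V)$ \cite{Pe}, which is recalled in Section~\ref{sec:prelim}. The basic nonreflexive example of both properties is $\ell_\infty$, and one would like to know for which $E$ they hold in $\ell_\infty(E)$.

The first results concerned Banach lattices, see Leung \cite{Le}, Leung and R\"abiger \cite{LR}, and Kucher \cite{Ku}. Kucher's question about super-reflexive spaces \cite[Problem~29]{GK} was settled by Li, Luo, Wu and Zhou \cite[Theorem~1.1]{LLWZ}: for such $E$, the space $\ell_\infty(E)$ has property $(V)$ and is Grothendieck. Gao, Huang and Xu \cite{GHX} obtained the Grothendieck property independently. Both proofs use uniform convexity, which is not available outside the super-reflexive class.

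Two Banach spaces are \emph{elementarily equivalent} if they have linearly isometric ultrapowers. Our main result is the following.

\begin{thm}\label{thm:main}
For a Banach space $E$ the following are equivalent.
\begin{enumerate}[\rm (i)]
\item Every separable space elementarily equivalent to $E$ has property $(V)$.
\item $\ell_\infty(\Gamma,F)$ has property $(V)$ for every set $\Gamma$ and every space $F$ elementarily equivalent to $E$.
\end{enumerate}
In this case $\ell_\infty(E)$ has property $(V)$, and it is Grothendieck if and only if $E$ is.
\end{thm}

A space elementarily equivalent to a super-reflexive space is reflexive, so Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{LLWZ}. Moreover, every hypothesis on $E$ that is invariant under elementary equivalence and forces property $(V)$ for $\ell_\infty(E)$ implies (i).

As in \cite{LLWZ}, we regard $\ell_\infty(E)$ as a function module whose stalks are ultrapowers of $E$. Theorem~1.2 of that paper gives property $(V)$ for uniformly separable modules over zero-dimensional compact spaces whose stalks have a common modulus of convexity. We remove the condition on the compact space and find the exact condition on the stalks.

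\begin{thm}\label{thm:module}
A uniformly separable function module over a compact Hausdorff space has property $(V)$ if and only if each of its stalks has property $(V)$.
\end{thm}

For the module $C(K,E)$ with $E$ separable, this is a theorem of Randrianantoanina \cite{Ra}. Like that theorem, ours rests on Talagrand's idea \cite{Ta} of stabilizing a sequence under convex combinations. Theorem~\ref{thm:module} also leads to an isomorphically invariant sufficient condition on $E$ (Definition~\ref{def:uniform}), which is easy to check in examples.

\begin{thm}\label{thm:examples}
Let $\mathcal V$ be the smallest class of Banach spaces that contains the super-reflexive spaces, the $C^*$-algebras and Tsirelson's original space $\mathsf T^*$, and is closed under
\[
E\mapsto\ell_\infty(S,E)\qquad\text{and}\qquad E\mapsto\Lambda(E)
\]
for all sets $S$ and all super-reflexive spaces $\Lambda$ with a $1$-unconditional basis. If $E$ is a quotient of a member of $\mathcal V$, then $\ell_\infty(\Gamma,E)$ has property $(V)$ for every set $\Gamma$. If $E$ is also a dual space, then $\ell_\infty(\Gamma,E)$ is Grothendieck.
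\end{thm}

This applies to $\mathsf T^*$, to the sum of matrix algebras $(\bigoplus_nM_n)_{\ell_p}$, and to $(\bigoplus_n\ell_\infty^n(G))_{\ell_p}$, where $1<p<\infty$ and $G\ne\{0\}$ is super-reflexive. These spaces are reflexive but not super-reflexive. For those examples that are lattices, the Grothendieck conclusion should be compared with \cite{Le}.

The ultrapowers of $E$ over $\N$ are quotients of $\ell_\infty(E)$. In view of Theorem~\ref{thm:module}, the natural conjecture is that $\ell_\infty(E)$ has property $(V)$, or is Grothendieck, as soon as all ultrapowers of $E$ have the same property. Our last result shows that this cannot be proved. Recall that a subset of the Cantor set is $\boldsymbol\Delta^1_2$ if both it and its complement are projections of coanalytic sets. By a theorem of G\"odel, a nonmeasurable $\boldsymbol\Delta^1_2$ set exists under the axiom of constructibility \cite[Chapter~25]{Je}.

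\begin{thm}\label{thm:counter}
Assume that there is a nonmeasurable $\boldsymbol\Delta^1_2$ set. Then there is a separable reflexive Banach lattice $E$ such that every ultrapower of $E$, over any index set, has property $(V)$ and is Grothendieck, while $\ell_\infty(E)$ has neither property.
\end{thm}

We do not know whether such a space can be constructed in ZFC alone, and we do not obtain a description of all individual spaces $E$ for which $\ell_\infty(E)$ has property $(V)$.

Section~\ref{sec:prelim} lists the results we quote. Section~\ref{sec:measures} represents sequences of functionals by bounded fields over a single measure. Theorem~\ref{thm:module} is proved in Section~\ref{sec:module}, Theorems~\ref{thm:main} and~\ref{thm:examples} in Section~\ref{sec:main}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

\textbf{Scalar convention.} All spaces are real, and a complex space is treated through its underlying real space. Taking real parts identifies the two duals together with their weak and weak-$*$ topologies, so this affects neither property $(V)$ nor the Grothendieck property. The closed unit ball of $X$ is $B_X$.

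\section{Preliminaries}\label{sec:prelim}

A series $\sum_jx_j$ is \emph{weakly unconditionally convergent} (w.u.c.) if the finite sums $\sum_{j\le r}\pm x_j$ are uniformly bounded. An operator is \emph{unconditionally converging} if it maps w.u.c.\ series to unconditionally convergent ones, or equivalently, if it maps their terms to norm null sequences. A space has \emph{property $(V)$} if all unconditionally converging operators defined on it are weakly compact. This property passes to quotients. By the Eberlein--\v Smulian theorem, $X$ has it whenever each sequence in $X$ lies in a closed subspace that has it.

\begin{prop}\label{prop:bridge}
\begin{enumerate}[\rm (i)]
\item A space with property $(V)$ and no complemented copy of $c_0$ is Grothendieck \cite[Proposition~3.1.13]{GK}.
\item A dual space with property $(V)$ is Grothendieck, and every non-weakly compact operator on it fixes a copy of $\ell_\infty$ \cite[Proposition~3.2.5]{GK}.
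\item If $E$ has no complemented copy of $c_0$, neither has $\ell_\infty(E)$ \cite{LR}.
\item An ultrapower along a countably incomplete ultrafilter has no complemented copy of $c_0$ \cite[Proposition~3.3]{ACCGM}.
\end{enumerate}
\end{prop}

We write $(y_n)\prec(x_n)$, and call $(y_n)$ a \emph{convex tail sequence} of $(x_n)$, if $y_n\in\operatorname{conv}\{x_k:k\ge n\}$ for all $n$. This relation is transitive. We use two facts about it.
\begin{enumerate}
\item[(W)] A bounded set in a Banach space is relatively weakly compact if and only if every sequence in it has a weakly convergent convex tail sequence \cite{DRS}.
\item[(M)] Given countably many uniformly bounded sequences of measurable functions on a finite measure space, there are convex tail sequences, formed with the same coefficients, that all converge almost everywhere.
\end{enumerate}
The second follows from Mazur's theorem in a weighted $\ell_2$-sum of copies of $L_2$.

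\begin{defi}\label{def:module}
A \emph{function module} over a compact Hausdorff space $K$, with Banach spaces $Z_t$ as \emph{stalks}, is a space $Z\subset\prod_{t\in K}Z_t$ that is complete under the supremum norm and satisfies:
\begin{enumerate}[\rm (i)]
\item the functions $t\mapsto\|z(t)\|$, $z\in Z$, are upper semicontinuous;
\item $C(K)\cdot Z\subset Z$;
\item each evaluation $Z\to Z_t$ is onto.
\end{enumerate}
It is \emph{uniformly separable} if some countable $D\subset Z$ has dense image in every stalk.
\end{defi}

\begin{lem}\label{lem:closed}
Conditions {\rm(i)} and {\rm(ii)} imply that each evaluation has closed range.
\end{lem}

\begin{proof}
Given $z$, $t$ and $\varepsilon>0$, upper semicontinuity and Urysohn's lemma give $f\in C(K)$ with $f(t)=1$ and $\|fz\|\le\|z(t)\|+\varepsilon$. Hence the range of the evaluation is isometric to the quotient of $Z$ by its kernel.
\end{proof}

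A \emph{field} is a family $\xi(t)\in B_{Z_t^*}$, $t\in K$, such that $\langle\xi,z\rangle(t)=\xi(t)(z(t))$ is a Borel function for every $z\in Z$.

\begin{thm}[Gierz {\cite[Theorem~3.2]{Gi}}]\label{thm:gierz}
Let $Z$ be a uniformly separable function module over $K$ and let $\phi\in Z^*$. There are a positive Radon measure $\mu_\phi$ with $\mu_\phi(K)=\|\phi\|$ and a field $\xi_\phi$ such that $\phi(z)=\int\langle\xi_\phi,z\rangle\,d\mu_\phi$ for all $z\in Z$.
\end{thm}

\section{Canonical scalar measures and bounded fields}\label{sec:measures}

In this section and the next, $Z$ is a uniformly separable function module over $K$, and $D\subset Z$ is a countable $\mathbb Q$-linear subspace with dense image in every stalk. We fix an unconditionally converging operator $T:Z\to Y$ and put $\mathcal H=T^*(B_{Y^*})$. The first lemma is \cite[Lemma~3.1]{LLWZ} without the assumption that $K$ is zero-dimensional.

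\begin{lem}\label{lem:measures}
The set $\{\mu_\phi:\phi\in\mathcal H\}$ is relatively weakly compact in $C(K)^*$.
\end{lem}

\begin{proof}
Otherwise the Dieudonn\'e--Grothendieck criterion gives $\eta>0$, functionals $\phi_j\in\mathcal H$ and disjointly supported continuous functions $0\le f_j\le1$ with $\int f_j\,d\mu_{\phi_j}>2\eta$. Choose $z_j\in B_Z$ with $\phi_j(z_j)>\|\phi_j\|-\eta$. Then
\[
\int f_j\,d\mu_{\phi_j}-\phi_j(f_jz_j)\le\int\bigl(1-\langle\xi_{\phi_j},z_j\rangle\bigr)\,d\mu_{\phi_j}<\eta .
\]
Thus $\|T(f_jz_j)\|>\eta$ for all $j$, although $\sum_jf_jz_j$ is w.u.c.
\end{proof}

Once a measure $\lambda$ is fixed, we write $I\xi$ for the functional $z\mapsto\int\langle\xi,z\rangle\,d\lambda$.

\begin{prop}\label{prop:fields}
For every sequence $(\phi_n)$ in $\mathcal H$ there are a finite positive Radon measure $\lambda$ and fields $\zeta_n$ with $(I\zeta_n)\prec(\phi_n)$.
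\end{prop}

\begin{proof}
Let $h_n\ge0$ be a Borel density of $\mu_{\phi_n}$ with respect to $\lambda_0=\sum_n2^{-n}\mu_{\phi_n}$. By Lemma~\ref{lem:measures}, $(h_n)$ is relatively weakly compact in $L_1(\lambda_0)$. Mazur's theorem gives a convex tail sequence $g_n=\sum_{k\ge n}a_{nk}h_k$ with $\sum_n\|g_{n+1}-g_n\|_1<\infty$. Then $g=\sup_ng_n$ is integrable. Take $\lambda=g\lambda_0$, and let $\zeta_n=g^{-1}\sum_ka_{nk}h_k\xi_{\phi_k}$ on $\{0<g<\infty\}$ and $\zeta_n=0$ elsewhere.
\end{proof}

The next lemma is the module version of a known fact about Bochner spaces \cite{Ta,DRS}.

\begin{lem}\label{lem:pointwise}
Let $\zeta_n$ be fields such that $\{\zeta_n(t):n\in\N\}$ is relatively weakly compact in $Z_t^*$ for $\lambda$-almost every $t$. Then $(I\zeta_n)$ has a weakly convergent convex tail sequence.
\end{lem}

\begin{proof}
By Krein's theorem the hypothesis passes to convex tail sequences. By (M) we may therefore assume that $\langle\zeta_n,d\rangle$ converges almost everywhere for each $d\in D$. Off a Borel null set, $\zeta_n(t)$ then converges weak-$*$, hence weakly, to some $\xi(t)$. Putting $\xi=0$ on the null set defines a field.

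Let $z^{**}\in B_{Z^{**}}$. By Goldstine's theorem there are $z_k\in B_Z$ such that
\[
\lim_k\,(I\zeta_n-I\xi)(z_k)=z^{**}(I\zeta_n-I\xi),\qquad n\in\N .
\]
By (M) we may assume that, for each $n$, the functions $\langle\zeta_n-\xi,z_k\rangle$ converge almost everywhere as $k\to\infty$, say to $f_n$. Then $z^{**}(I\zeta_n-I\xi)=\int f_n\,d\lambda$. For almost every $t$ we have $f_n(t)=w_t(\zeta_n(t)-\xi(t))$ for all $n$, where $w_t\in Z_t^{**}$ is a weak-$*$ cluster point of $(z_k(t))$. Hence $f_n\to0$ almost everywhere. Since $|f_n|\le2$, we conclude that $z^{**}(I\zeta_n-I\xi)\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:module}}\label{sec:module}

The task is to assemble w.u.c.\ series in the stalks into a w.u.c.\ series in $Z$. Fix a finite positive Radon measure $\lambda$. Measurability will refer to its completion.

Call $(d_j)\in D^{\N}$ \emph{admissible at $t$} if $\|\sum_{j\le r}\pm d_j(t)\|<1$ for all $r$ and all signs. By convexity, the same inequality then holds for every finite subfamily. For a sequence of fields $\zeta=(\zeta_n)$ and a finite sequence $s$ in $D$, put
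\[
c(\zeta,s,t)=\sup_{(d_j)}\ \limsup_{j\to\infty}\ \sup_{n\ge j}\ \langle\zeta_n,d_j\rangle(t)\in[0,1].
\]
Here $(d_j)$ runs over the sequences that begin with $s$ and are admissible at $t$, and $\sup\emptyset=0$.

For $b\ge0$, the set $\{t:c(\zeta,s,t)>b\}$ is the projection of a set in $\operatorname{Borel}(K)\otimes\operatorname{Borel}(D^\N)$, where $D$ is discrete. Such projections are measurable \cite[Theorem~III.23]{CV}, so $c(\zeta,s,\cdot)$ is measurable. Changing finitely many $\zeta_n$ does not change $c$, and
\begin{equation}\label{eq:monotone}
\zeta'\prec\zeta\quad\Longrightarrow\quad c(\zeta',s,t)\le c(\zeta,s,t).
\end{equation}
We call $\zeta$ \emph{stable} if equality holds almost everywhere for each $\zeta'\prec\zeta$ and each $s$.

\begin{lem}\label{lem:stable}
Every sequence of fields $\zeta^1$ has a stable convex tail sequence.
\end{lem}

\begin{proof}
Enumerate the finite sequences in $D$ as $s^1,s^2,\dots$ and put $\Phi(\zeta)=\sum_l2^{-l}\int c(\zeta,s^l,t)\,d\lambda(t)$. Choose $\zeta^{r+1}\prec\zeta^r$ with
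\[
\Phi(\zeta^{r+1})\le\inf\{\Phi(\zeta'):\zeta'\prec\zeta^r\}+1/r ,
\]
and let $\zeta=(\zeta^n_n)_n\prec\zeta^1$. Let $\zeta'\prec\zeta$. Up to finitely many terms, $\zeta$ and $\zeta'$ are convex tail sequences of each $\zeta^r$. Hence $\Phi(\zeta')\ge\Phi(\zeta^{r+1})-1/r\ge\Phi(\zeta)-1/r$ for all $r$. Together with \eqref{eq:monotone}, this shows that $\zeta$ is stable.
\end{proof}

\begin{prop}\label{prop:gluing}
If $\zeta$ is stable and $I\zeta_n\in\mathcal H$ for all $n$, then $c(\zeta,\emptyset,t)=0$ for almost every $t$.
\end{prop}

\begin{proof}
Suppose not. Then there are $b,\alpha>0$ such that the sets $G_s=\{t:c(\zeta,s,t)>b\}$ satisfy $\lambda(G_\emptyset)>\alpha$. Write $sd$ for $s$ followed by $d$. For $t\in G_s$ and $\psi\in Z_t^*$ put
\[
p_s(t,\psi)=\sup\{\psi(d(t)):d\in D,\ t\in G_{sd}\}.
\]
The choice $d=0$ is allowed, and every allowed $d$ has $\|d(t)\|<1$. So $p_s(t,\cdot)$ is convex and $0\le p_s(t,\psi)\le\|\psi\|$. We first show that
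\begin{equation}\label{eq:average}
\liminf_n\int_Bp_s(t,\zeta_n(t))\,d\lambda(t)\ge b\,\lambda(B)\qquad\text{for measurable }B\subset G_s .
\end{equation}

Let $\zeta'\prec\zeta$. By stability, $c(\zeta',s,t)>b$ for almost every $t\in G_s$. Fix such a $t$ and an admissible sequence $(d_j)$ witnessing this. If $j$ exceeds the length of $s$, consider the sequence
\[
(s,\,d_j,\,0,\dots,0,\,d_{j+1},\,d_{j+2},\dots),
\]
in which $d_{j+1},d_{j+2},\dots$ keep their positions. It is admissible at $t$ and witnesses $c(\zeta',sd_j,t)>b$. By \eqref{eq:monotone}, $t\in G_{sd_j}$. Consequently
\begin{equation}\label{eq:limsup}
\limsup_np_s(t,\zeta'_n(t))\ge b\qquad\text{for almost every }t\in G_s .
\end{equation}
Now take a subsequence attaining the lower limit in \eqref{eq:average}. By (M), a convex tail sequence of the corresponding integrands converges almost everywhere on $B$ to a function $f$, and $\int_Bf\,d\lambda$ equals that lower limit. Form $\zeta'\prec\zeta$ with the same coefficients. Convexity and \eqref{eq:limsup} give $f\ge b$ almost everywhere, which proves \eqref{eq:average}.

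We next construct $z_1,z_2,\ldots\in Z$ and compact sets $K_0\supset K_1\supset\cdots$ such that, for every $r$:
\begin{enumerate}[(a)]
\item $\lambda(K_r)>\alpha$, and $K_r$ is a finite disjoint union of compact sets $L_s\subset G_s$, $s\in D^r$;
\item $z_j(t)=s_j(t)$ for $t\in L_s$ and $j\le r$;
\item $\|\sum_{j\le r}\pm z_j(t)\|<1$ for all $t\in K$ and all signs;
\item $\|Tz_j\|>b\alpha$ for $j\le r$.
\end{enumerate}
Start with a compact set $K_0\subset G_\emptyset$ of measure greater than $\alpha$. Given stage $r$, \eqref{eq:average} provides $n$ with $\sum_s\int_{L_s}p_s(t,\zeta_n(t))\,d\lambda>b\alpha$. Since $D$ is countable, we can choose measurably, for $t\in L_s$, an element $d$ that nearly attains $p_s(t,\zeta_n(t))$. Inner regularity then gives finitely many disjoint compact sets $L_{sd}\subset L_s\cap G_{sd}$ whose union $K_{r+1}$ satisfies
\[
\lambda(K_{r+1})>\alpha,\qquad\sum_{s,d}\int_{L_{sd}}\langle\zeta_n,d\rangle\,d\lambda>b\alpha .
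\]
Since $L_{sd}\subset G_{sd}$, condition (b) shows that on $L_{sd}$ we have
\begin{equation}\label{eq:signs}
\Bigl\|\sum_{j\le r}\pm z_j(t)\pm d(t)\Bigr\|<1\qquad\text{for all signs}.
\end{equation}
By upper semicontinuity, \eqref{eq:signs} holds on an open set $O_{sd}\supset L_{sd}$. We take these open sets disjoint and with $\lambda(O_{sd}\setminus L_{sd})$ small. Let $f_{sd}:K\to[0,1]$ be continuous, equal to $1$ on $L_{sd}$ and to $0$ off $O_{sd}$, and put $z_{r+1}=\sum_{s,d}f_{sd}\,d$. Then (a) and (b) hold at stage $r+1$, and (c) follows from \eqref{eq:signs} by convexity. If the measures $\lambda(O_{sd}\setminus L_{sd})$ are small enough, then $I\zeta_n(z_{r+1})>b\alpha$. This gives (d), because $I\zeta_n\in\mathcal H$.

By (c) the series $\sum_jz_j$ is w.u.c., so (d) contradicts the assumption on $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:module}]
The stalks are quotients of $Z$, so the condition is necessary. Assume that all stalks have property $(V)$, and let $(\phi_n)\subset\mathcal H$. By Proposition~\ref{prop:fields} and Lemma~\ref{lem:stable}, there are $\lambda$ and a stable $\zeta$ with $(I\zeta_n)\prec(\phi_n)$. As $\mathcal H$ is convex, Proposition~\ref{prop:gluing} gives $c(\zeta,\emptyset,t)=0$ almost everywhere.

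Fix such a $t$ and define $S:Z_t\to\ell_\infty$ by $Sy=(\zeta_n(t)(y))_n$. Suppose that $S$ is not unconditionally converging. Then there are $y_j\in Z_t$ and $\varepsilon>0$ such that $\|Sy_j\|>\varepsilon$ and all sums $\sum_{j\le r}\pm y_j$ have norm at most $1/2$. Since $(y_j)$ is weakly null, after passing to a subsequence and changing signs we have $\sup_{n\ge j}\zeta_n(t)(y_j)>\varepsilon$. Choose $d_j\in D$ with $\|d_j(t)-y_j\|<2^{-j-1}$. This sequence is admissible at $t$ and shows that $c(\zeta,\emptyset,t)\ge\varepsilon$, a contradiction.

By property $(V)$ of $Z_t$, the operator $S$ is weakly compact. So is $S^*$, and hence $\{\zeta_n(t):n\in\N\}$ is relatively weakly compact. Lemma~\ref{lem:pointwise} now gives a weakly convergent convex tail sequence of $(\phi_n)$. By (W), $\mathcal H$ is relatively weakly compact, so $T$ is weakly compact.
\end{proof}

\begin{cor}\label{cor:reflexive}
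Every function module with reflexive stalks has property $(V)$, whether or not it is uniformly separable.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:closed}, the closed submodule generated by a sequence $(x_n)$ is a uniformly separable function module with the reflexive stalks $\overline{\operatorname{span}}\{x_n(t):n\in\N\}$. Apply Theorem~\ref{thm:module} to it.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:examples}}\label{sec:main}

Property $(V)$ does not pass to subspaces, so the separable submodules of $\ell_\infty(\Gamma,E)$ must be chosen with care. An \emph{operation} on $E$ is a map $E^d\to E$, $d\ge0$, that is bounded on bounded sets. No continuity is required. Operations act coordinatewise on $\ell_\infty(\Gamma,E)$.

Given a countable family $\F$ of operations, an \emph{$\F$-core} is a countable $\mathbb Q$-linear subspace $D$ of some $\ell_\infty(\Gamma,E)$ that is invariant under $\F$. Every sequence lies in an $\F$-core. For an ultrafilter $\U$ on $\Gamma$, we write $x(\U)$ for the class of $x$ in the ultrapower $E_\U$, and $D_\U$ for the closure of $\{x(\U):x\in D\}$.

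\begin{defi}\label{def:uniform}
The space $E$ has \emph{property $(V)$ uniformly} if there is a countable family $\F$ of operations such that $D_\U$ has property $(V)$ for every $\F$-core $D$ and every ultrafilter $\U$.
\end{defi}

This is an isomorphic invariant.

\begin{prop}\label{prop:cores}
The space $E$ has property $(V)$ uniformly if and only if there is a countable family $\F$ of operations such that the closure of every $\F$-core has property $(V)$. In this case $\ell_\infty(\Gamma,E)$ has property $(V)$ for every $\Gamma$.
\end{prop}

\begin{proof}
In either condition we may add the operation $(x,y)\mapsto\|y\|x$ to $\F$. Let $D\subset\ell_\infty(\Gamma,E)$ be an $\F$-core. The functions $\|y(\cdot)\|$, $y\in D$, generate a closed unital subalgebra of $\ell_\infty(\Gamma)=C(\beta\Gamma)$. We identify it with $C(K)$ by means of a continuous surjection $\pi:\beta\Gamma\to K$. Then $C(K)\cdot\overline D\subset\overline D$, and $\|z(\cdot)\|\in C(K)$ for $z\in\overline D$.

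Choose any $\U_t\in\pi^{-1}(t)$ for $t\in K$. By Lemma~\ref{lem:closed}, the map $z\mapsto(z(\U_t))_{t\in K}$ represents $\overline D$ isometrically as a uniformly separable function module with stalks $D_{\U_t}$. Any given ultrafilter can be among the $\U_t$, so the equivalence follows from Theorem~\ref{thm:module}. The last assertion holds because every sequence lies in a core.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (ii) implies (i). For the converse we use three standard results of continuous logic \cite[Sections~4 and~5]{BBHU}.
\begin{itemize}
\item \L o\'s's theorem: the value of a formula in an ultrapower is the ultralimit of its coordinate values.
\item The Tarski--Vaught test: a closed subspace is an elementary substructure if, for a dense set of formulas $\varphi$ and all parameters $a$ in the subspace, $\inf_y\varphi(a,y)$ is unchanged when $y$ is restricted to the subspace.
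\item The Keisler--Shelah theorem: two spaces give the same value to every sentence if and only if they have isometric ultrapowers.
\end{itemize}
Each variable here ranges over a ball of integer radius.

Fix a countable dense set of formulas $\varphi(x_1,\dots,x_d,y)$. For each of them and each $k\in\N$, choose an operation $f$ on $E$, with values in the ball of $y$, such that
\[
\varphi(x,f(x))\le\inf_y\varphi(x,y)+1/k
\]
whenever $x=(x_1,\dots,x_d)$ lies in the relevant balls. Let $\F$ consist of these operations and of the radial retractions onto the balls.

Let $D$ be an $\F$-core. By \L o\'s's theorem, the Tarski--Vaught condition for $D_\U\subset E_\U$ holds at all parameters coming from $D$. By uniform continuity of formulas it holds at all parameters in $D_\U$. Hence $D_\U$ is a separable space elementarily equivalent to $E$, and it has property $(V)$ by (i). So $E$ has property $(V)$ uniformly. Condition (i) passes to every $F$ elementarily equivalent to $E$, and Proposition~\ref{prop:cores} gives (ii).

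If $E$ is moreover Grothendieck, it has no complemented copy of $c_0$. Then $\ell_\infty(E)$ is Grothendieck by Proposition~\ref{prop:bridge}(i) and (iii). The converse holds because $E$ is complemented in $\ell_\infty(E)$.
\end{proof}

For a space $\Lambda$ with a $1$-unconditional basis, $\Lambda(E)$ consists of the sequences $x=(x_n)$ in $E$ with $|x|:=(\|x_n\|)_n\in\Lambda$, normed by $\||x|\|_\Lambda$.

\begin{prop}\label{prop:sums}
Let $E$ have property $(V)$ uniformly. Then so does $\ell_\infty(S,E)$ for every set $S$, and so does $\Lambda(E)$ whenever $\Lambda$ is super-reflexive.
\end{prop}

\begin{proof}
Let $\F$ be such that the closures of all $\F$-cores have property $(V)$. Let it act coordinatewise on $\ell_\infty(S,E)$. The resulting cores in $\ell_\infty(\Gamma,\ell_\infty(S,E))$ are $\F$-cores in $\ell_\infty(\Gamma\times S,E)$. This proves the first assertion.

For $f\in\F$ and $R\in\N$, let $f_R$ agree with $f$ on $(RB_E)^d$ and vanish elsewhere. Fix a unit vector $e\in E$. On $\Lambda(E)$ consider the operations
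\begin{gather*}
x\mapsto|x|e,\qquad \tau(x,w)=\min\{1,|w|/|x|\}\,x,\\
(x^1,\dots,x^d,w)\mapsto|w|\,f_R\bigl(x^1/|w|,\dots,x^d/|w|\bigr).
\end{gather*}
They are computed coordinatewise, with value $0$ where a denominator vanishes. Let $D\subset\ell_\infty(\Gamma,\Lambda(E))$ be a core for them, and let $T$ be an unconditionally converging operator on $D_\U$.

Fix $w\in D$. Consider the functions $x/|w|$ on the set $\{(\gamma,n):w(\gamma)_n\ne0\}$, where $x\in D$ and $|x|\le R|w|$ for some $R$. They form an $\F$-core, so their closure has property $(V)$. Multiplication by $|w|$, followed by evaluation at $\U$, maps this closure boundedly into $D_\U$. Therefore
\[
A_w=\{T(x(\U)):x\in D,\ |x|\le|w|\}
\]
is relatively weakly compact.

Now let $x^k\in D$ with $\|x^k(\U)\|\le1$. Since $\Lambda_\U$ is reflexive, there is a convex tail sequence $v^j=\sum_{k\ge j}a_{jk}|x^k|$, with rational coefficients, such that $v^j(\U)$ converges in norm. Put $y^j=\sum_ka_{jk}x^k$ and $w^l=v^le$, which belong to $D$. Since $|y^j|\le v^j$,
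\begin{equation}\label{eq:truncate}
|y^j-\tau(y^j,w^l)|=(|y^j|-v^l)_+\le|v^j-v^l| .
\end{equation}
Thus, for every $\varepsilon>0$, all but finitely many of the vectors $T(y^j(\U))$ lie within $\varepsilon$ of a single set $A_{w^l}$. By Grothendieck's lemma they form a relatively weakly compact set. By (W), $T$ is weakly compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
A surjective operator $F\to E$ induces a surjective operator $\ell_\infty(\Gamma,F)\to\ell_\infty(\Gamma,E)$, and $\ell_\infty(\Gamma,E)$ is a dual space when $E$ is. By Propositions~\ref{prop:bridge}(ii), \ref{prop:cores} and~\ref{prop:sums}, it remains to show that the initial spaces have property $(V)$ uniformly.

For a super-reflexive space take $\F=\emptyset$. For a $C^*$-algebra take the product, the involution and multiplication by $i$. Then $D_\U$ is a $C^*$-algebra, and it has property $(V)$ by Pfitzner's theorem \cite{Pf}.

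For $\mathsf T^*$ take the lattice modulus and, as constants, the unit vectors. Then $D_\U$ is a closed sublattice of $(\mathsf T^*)_\U$ containing $\mathsf T^*$. As $\mathsf T^*$ is reflexive, $D_\U=\mathsf T^*\oplus N$, where $N$ is the sublattice of those elements whose coordinates all tend to zero along $\U$. By \cite{CO} and duality, there is $C$ such that
\[
\|y_1+\dots+y_n\|\le C\max_j\|y_j\|
\]
for disjoint $y_1,\dots,y_n\in\mathsf T^*$ supported in $[n,\infty)$. Any $n$ disjoint elements of $N$ have representatives of this form, so they satisfy the same inequality. Hence $N$ is isomorphic to an AM-space \cite[Section~2.1]{MN}. Such a space is an $L_1$-predual, and separable $L_1$-preduals are quotients of $C(K)$-spaces \cite{JZ}. Thus $N$ and $D_\U$ have property $(V)$.
\end{proof}

We finish this section with a consequence for operators.

\begin{cor}\label{cor:duals}
Let $E$ satisfy condition {\rm(i)} of Theorem~\ref{thm:main} or belong to $\mathcal V$, and let $Y$ be isomorphic to a subspace of an ultrapower of $E^*$. Then $\ell_\infty(\Gamma,Y^*)$ has property $(V)$ and is Grothendieck for every $\Gamma$, and every non-weakly compact operator on it fixes a copy of $\ell_\infty$.
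\end{cor}

\begin{proof}
The space $Y$ embeds in $X^*$, where $X=\ell_\infty(S,E)$ for some set $S$. So $Y^*$ is a quotient of $X^{**}$. By Goldstine's theorem, the weak-$*$ limit along a suitable ultrafilter maps some $\ell_\infty(S',X)$ onto $X^{**}$. Hence $\ell_\infty(\Gamma,Y^*)$ is a quotient of $\ell_\infty(\Gamma\times S'\times S,E)$, and Proposition~\ref{prop:bridge}(ii) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

In the example, property $(V)$ of the ultrapowers is verified with the help of a parameter $q$ chosen for each point $\rho$ of the Cantor set $\Ca=\{0,1\}^\N$. Such a choice is always possible, but it cannot be made measurably.

\begin{lem}\label{lem:closedset}
Assume that there is a nonmeasurable $\boldsymbol\Delta^1_2$ set. Then there are a Borel probability $m$ on $\Ca$, a closed set $F\subset\Ca\times\Ca\times\N^\N$ and a universally measurable map $b:\Ca\times\Ca\to\N^\N$ such that:
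\begin{enumerate}[\rm (F1)]
\item for every $\rho\in\Ca$ there is $q\in\Ca$ such that $\{\rho\}\times\{q\}\times\N^\N$ does not meet $F$;
\item if $\sigma$ is a Borel probability on $\Ca\times\Ca$ with first marginal $m$, then $(\rho,q,b(\rho,q))\in F$ for $\sigma$-almost every $(\rho,q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H\subset\Ca$ be $\boldsymbol\Delta^1_2$ and nonmeasurable for the product measure. Let $m$ be the normalized restriction of that measure to the difference of a measurable hull and a measurable kernel of $H$. Then every compact subset of $H$ or of $\Ca\setminus H$ is $m$-null.

Choose coanalytic sets $A_0,A_1\subset\Ca\times\Ca$ whose first projections are $H$ and $\Ca\setminus H$. The complement $A$ of $A_0\cup A_1$ is analytic, so it is the projection of a closed set $F$. This gives (F1). The Jankov--von Neumann theorem \cite[Theorem~18.1]{Ke} gives a universally measurable $b$ with $(\rho,q,b(\rho,q))\in F$ on $A$. If $\sigma$ has first marginal $m$, then every compact subset of $A_0$ or $A_1$ is $\sigma$-null, since its projection is $m$-null. Coanalytic sets are universally measurable, so $\sigma(A)=1$.
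\end{proof}

Let $F_l$ be the set of triples that agree with some point of $F$ in the first $l$ entries of each of the three sequences. These clopen sets decrease to $F$. Let $\Theta=\{\omega_1,\omega_2,\dots\}$ be the countable set of locally constant maps $\Ca\to\N^\N$ whose values are sequences eventually equal to $1$. Put
\[
\Omega=\{(i,k,\omega):1\le i\le k,\ \omega\in\Theta\},\qquad\Omega_n=\{(i,k,\omega_j)\in\Omega:k,j\le n\}.
\]
For $r,l\in\N$, $\rho,q\in\Ca$ and a sequence $w=(w_r)$ in $[0,1]^\Omega$, define functions on $\Omega$ by
\begin{align*}
z_r(i,k,\omega)&=\one[\,i\le r\le k\,],\\
u_{\rho,q,l}(i,k,\omega)&=\one[\,(\rho,q,\omega(q))\notin F_l\,],\\
M_{q,l}(w)(i,k,\omega)&=\max\{w_r(i,k,\omega):r\le\omega(q)_l\}.
\end{align*}
Write $\operatorname{sco}A$ for the set of nonnegative functions dominated by a finite convex combination of members of $A$. Let $W_1(\rho)=\operatorname{sco}\{z_r:r\in\N\}$ and
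\[
W_{\nu+1}(\rho)=\operatorname{sco}\bigl\{u_{\rho,q,l},\ M_{q,l}(w):\ q\in\Ca,\ l\le\nu,\ w\in W_\nu(\rho)^\N\bigr\}.
\]
These are convex subsets of $[0,1]^\Omega$. Constant sequences $w$ show that they increase with $\nu$.

Fix a dense sequence $(\rho_n)$ in $\Ca$. The formula
\[
g_{\nu,n}(y)=\inf\{c>0:|y|\le cw\text{ on }\Omega_n\text{ for some }w\in W_\nu(\rho_n)\}
\]
defines a lattice norm on the finite-dimensional space $\mathbb R^{\Omega_n}$. It dominates the supremum norm and decreases with $\nu$. For a function $x$ on the disjoint union of the blocks $\Omega_n$, let $x[n]$ be its restriction to the $n$th block. Put $p_\nu=2^\nu$, and let $X_\nu$ be the space of all $x$ with
\[
\|x\|_\nu=\Bigl(\sum_ng_{\nu,n}\bigl(|x[n]|^{p_\nu}\bigr)\Bigr)^{1/p_\nu}<\infty .
\]
This is an $\ell_{p_\nu}$-sum of finite-dimensional lattices, and it is $p_\nu$-convex with constant one. We have
\begin{equation}\label{eq:interp}
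\|x\|_\infty\le\|x\|_{\nu+1}\le(\|x\|_\infty\|x\|_\nu)^{1/2}\le\|x\|_\nu .
\end{equation}

Finally, let $G=(\bigoplus_\nu X_\nu)_{\ell_2}$ and $Q((x_\nu)_\nu)=\sum_\nu2^{-\nu}x_\nu$. Let $E$ be the function space $Q(G)$ with the quotient norm. It is separable and reflexive, and
\[
\|x\|_\infty\le\|x\|_E\le2^\nu\|x\|_\nu .
\]
It is a Banach lattice because $Q$ commutes with multiplication by bounded functions. It is $2$-convex because $G$ is $2$-convex and $Q$ is positive. For $w\in W_\nu(\rho_n)$, let $J_nw$ be equal to $w$ on the $n$th block and to zero on the others. Then $\|J_nw\|_\nu\le1$.

The functions $z_r$ are modelled on the summing basis, as in the lattice examples of \cite{FGJ}. The sum over $\nu$ is in the spirit of the interpolation scheme of \cite{DFJP}.

\begin{prop}\label{prop:notG}
The space $\ell_\infty(E)$ is not Grothendieck.
\end{prop}

\begin{proof}
For $f\in C(\Ca)$ we have $\int f\,dm\le\limsup_nf(\rho_n)$. The Hahn--Banach theorem therefore gives a positive functional $\mathbb E_n$ of norm one on bounded sequences indexed by $n$, which vanishes on $c_0$ and satisfies $\mathbb E_nf(\rho_n)=\int f\,dm$.

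Choose a net of locally constant maps $b^\alpha:\Ca\times\Ca\to\N^\N$, with values eventually equal to $1$, such that
\begin{equation}\label{eq:net}
\lim_\alpha\sigma\{b^\alpha_l\ne b_l\}=0\qquad\text{for every $l$ and every Borel probability }\sigma .
\end{equation}
This is possible because finitely many coordinates $b_l$ can be approximated in measure, for finitely many $\sigma$ at once, by locally constant functions. For a uniformly bounded sequence $y=(y_n)$ of functions on $\Omega$, put
\[
\Psi_i(y)=\lim_k\lim_\alpha\mathbb E_n\,y_n\bigl(i,k,b^\alpha(\rho_n,\cdot)\bigr).
\]
The limits are taken along fixed ultrafilters containing the tails. Each $\Psi_i$ is positive and takes the value $1$ at the constant $1$. For fixed $\alpha$, the maps $b^\alpha(\rho_n,\cdot)$ form a finite subset of $\Theta$. Hence $\Psi_i(y)$ depends only on the restrictions $y_n|_{\Omega_n}$.

We prove by induction on $\nu$ that
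\begin{equation}\label{eq:null}
y_n\in W_\nu(\rho_n)\text{ for all }n\quad\Longrightarrow\quad\lim_i\Psi_i(y)=0 .
\end{equation}
For $\nu=1$ we have $y_n\le\sum_ra_{nr}z_r$ with convex coefficients. Thus $\Psi_i(y)\le\sum_{r\ge i}\mathbb E_na_{nr}$, which is the tail of a series with sum at most $1$.

A sequence in the sets $W_{\nu+1}(\rho_n)$ is dominated by a sum of $2\nu$ sequences, each of one of the forms
\[
y_n=\sum_sa_{ns}\,u_{\rho_n,q_{ns},l}\qquad\text{or}\qquad y_n=\sum_sa_{ns}\,M_{q_{ns},l}(w^{ns}).
\]
Here $l$ is fixed, the sums are finite convex combinations, and $w^{ns}\in W_\nu(\rho_n)^\N$. In either case define a probability $\sigma$ by $\int f\,d\sigma=\mathbb E_n\sum_sa_{ns}f(\rho_n,q_{ns})$ for continuous $f$. Its first marginal is $m$. In the first case, \eqref{eq:net} and (F2) give
\[
\Psi_i(y)=\lim_\alpha\sigma\{(\rho,q):(\rho,q,b^\alpha(\rho,q))\notin F_l\}=0 .
\]
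In the second case, for every $R\in\N$,
\[
y_n\le\sum_{r\le R}\Bigl(\sum_sa_{ns}w^{ns}_r\Bigr)+\sum_sa_{ns}\one[\,\omega(q_{ns})_l>R\,].
\]
The functions in parentheses belong to $W_\nu(\rho_n)$. By the induction hypothesis and \eqref{eq:net}, $\limsup_i\Psi_i(y)\le\sigma\{b_l>R\}$. Letting $R\to\infty$ proves \eqref{eq:null}.

For $x=(x^n)\in\ell_\infty(E)$ put $\psi_i(x)=\Psi_i((x^n[n])_n)$. If $\|x\|<1$, write $x^n=\sum_\nu2^{-\nu}x^n_\nu$ with $\|x^n_\nu\|_\nu<1$. Then $|x^n_\nu[n]|^{p_\nu}\le w^\nu_n$ on $\Omega_n$ for some $w^\nu_n\in W_\nu(\rho_n)$. By H\"older's inequality and \eqref{eq:null},
\[
|\psi_i(x)|\le\sum_\nu2^{-\nu}\Psi_i(w^\nu)^{1/p_\nu}\longrightarrow0 .
\]
So $(\psi_i)$ is weak-$*$ null. On the other hand, the elements $x_r=(J_nz_r)_n$ have norm at most $2$, and $\psi_i(x_r)=1$ for $i\le r$. A weak-$*$ cluster point of $(x_r)$ in the bidual takes the value $1$ at every $\psi_i$. Hence $(\psi_i)$ is not weakly null.
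\end{proof}

\begin{lem}\label{lem:positive}
Let $\U$ be an ultrafilter on a set $\Gamma$. Every positive weak-$*$ null sequence $(\psi_j)$ in $(E_\U)^*$ is weakly null.
\end{lem}

\begin{proof}
We assume that $\|\psi_j\|\le1$ and regard the $\psi_j$ as functionals on $\ell_\infty(\Gamma,E)$. The first two steps also apply to subsequences of $(\psi_j)$.

\emph{Step 1. Let $n:\Gamma\to\N$ and $\nu$ be fixed, and let $x_j(\gamma)=J_{n(\gamma)}w_j(\gamma)$ with $w_j(\gamma)\in W_\nu(\rho_{n(\gamma)})$. Then $\psi_j(x_j)\to0$.}

Put $\rho=\lim_\U\rho_{n(\gamma)}$, choose $q$ by (F1), and let $\chi_{l,R}=\one[\,\omega(q)_l>R\,]$. For every $l$,
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_j\psi_j(\chi_{l,R}\,x_j)=0 .
\end{equation}
Indeed, otherwise there are $\delta>0$ and $j_1<j_2<\cdots$ with $\psi_{j_r}(\chi_{l,r}\,x_{j_r})>\delta$. The family
\[
y(\gamma)=J_{n(\gamma)}M_{q,l}\bigl((w_{j_r}(\gamma))_r\bigr)
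\]
is bounded in $X_{\max(\nu,l)+1}$, hence in $E$, and it dominates every $\chi_{l,r}\,x_{j_r}$. This contradicts $\psi_j(y)\to0$.

Given $\varepsilon>0$, choose $R_l$ so that the upper limit in \eqref{eq:tight} at $R=R_l$ is less than $2^{-l}\varepsilon$. The compact set $\{\rho\}\times\{q\}\times\prod_l\{1,\dots,R_l\}$ does not meet $F$, so it does not meet some $F_L$. On a set in $\U$, the first $L$ entries of $\rho_{n(\gamma)}$ are those of $\rho$. On that set,
\[
x_j(\gamma)\le J_{n(\gamma)}u_{\rho_{n(\gamma)},q,L}+\sum_{l\le L}\chi_{l,R_l}\,x_j(\gamma).
\]
The first term defines an element of $\ell_\infty(\Gamma,E)$ independent of $j$. Hence $\limsup_j\psi_j(x_j)\le\varepsilon$.

\emph{Step 2. For no $\nu$ are there $\theta>0$ and a bounded positive sequence $(x_r)$ in $\ell_\infty(\Gamma,X_\nu)$ with $\psi_j(x_r)>\theta$ for all $j\le r$.}

Suppose there are, and scale so that $\|x_r(\gamma)\|_\nu<1$. Choose $\varepsilon>0$ with $2^{\nu+1}\varepsilon^{1/2}<\theta/2$, and put $A_r(\gamma)=\{x_r(\gamma)>\varepsilon\}$. By \eqref{eq:interp}, the part of $x_r(\gamma)$ off $A_r(\gamma)$ has norm at most $2^{\nu+1}\varepsilon^{1/2}$ in $E$. Therefore $\psi_j(\one_{A_r})>\theta/2$ for $j\le r$.

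For an integer $N\ge\varepsilon^{-p_\nu}$ we have $\sum_ng_{\nu,n}(\one_{A_r(\gamma)}[n])<N$, and each nonzero term is at least $1$. Hence $\one_{A_r}\le N(y_{r,1}+\dots+y_{r,N})$, where each $y_{r,s}$ has the form considered in Step~1 for some function $n_{r,s}:\Gamma\to\N$. By Ramsey's theorem we may pass to a subsequence and fix $s$ so that
\[
\psi_j(y_{r,s})>\theta/(2N^2)\qquad(j<r),
\]
and so that the functions $n_{r,s}$, $r\in\N$, are either pairwise equal or pairwise different modulo $\U$.

In the first case, after modifying each $y_{r,s}$ off a set in $\U$, Step~1 gives $\psi_j(y_{j+1,s})\to0$, a contradiction. In the second case, $y_{2,s}+\dots+y_{r+1,s}$ has norm at most $2^\nu r^{1/p_\nu}$ in $E_\U$. The value of $\psi_1$ at this sum exceeds $r\theta/(2N^2)$, which is impossible for large $r$.

\emph{Step 3.} Suppose that $(\psi_j)$ is not weakly null. We pass to a subsequence, apply Goldstine's theorem, lift through $Q$ and take moduli. This gives $\theta>0$ and a bounded positive sequence $x_r=(x_{r,\nu})_\nu$ in $\ell_\infty(\Gamma,G)$ with $\psi_j(Qx_r)>3\theta$ for $j\le r$. These inequalities are inherited by convex tail sequences of $(x_r)$.

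Since $(\ell_2)_\U$ is reflexive, we may therefore assume that $\|x_{r,\nu}(\gamma)\|_\nu\le v_r(\gamma)_\nu$, where $v_r\in\ell_\infty(\Gamma,\ell_2)$ and $\|v_r(\U)-v_1(\U)\|<\theta$. Let $B$ be the set of positive $x\in\ell_\infty(\Gamma,G)$ with $\|x_\nu(\gamma)\|_\nu\le v_1(\gamma)_\nu$ for all $\nu$ and $\gamma$. Truncating as in \eqref{eq:truncate}, we obtain $x'_r\in B$ with $\psi_j(Qx'_r)>2\theta$ for $j\le r$.

Let $P_N$ be the projection of $G$ onto the coordinates $\nu>N$. We claim that, for some $N$,
\[
\psi_j(QP_Nx)\le\theta\qquad(j\ge N,\ x\in B).
\]
Otherwise choose $j_N\ge N$ and $y_N\in B$ violating this, and put $y=\sup_NP_Ny_N$. The $\nu$th coordinate of $y(\gamma)$ is a supremum of fewer than $\nu$ elements of norm at most $v_1(\gamma)_\nu$. By $p_\nu$-convexity its norm is at most $\nu^{1/p_\nu}v_1(\gamma)_\nu\le2v_1(\gamma)_\nu$. Thus $y\in\ell_\infty(\Gamma,G)$ and $\psi_{j_N}(Qy)>\theta$ for all $N$, contrary to $\psi_j(Qy)\to0$.

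For $N$ as in the claim, $\psi_j(Q(x'_r-P_Nx'_r))>\theta$ whenever $N\le j\le r$. By \eqref{eq:interp}, the positive elements $Q(x'_r-P_Nx'_r)$ are bounded in $\ell_\infty(\Gamma,X_N)$. This contradicts Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Propositions~\ref{prop:notG} and~\ref{prop:bridge}(ii), the dual space $\ell_\infty(E)$ has neither property. Let $X=E_\U$, let $T:X\to Y$ be unconditionally converging, and put $\mathcal H=T^*(B_{Y^*})$.

Let $(\psi_j)$ be a positive disjoint sequence in the solid hull of $\mathcal H$, and let $0\le u\in X$. The ideal generated by $u$, with its order unit norm, is a $C(K)$-space. Such spaces have property $(V)$ \cite{Pe}, so $\mathcal H$ restricts to a relatively weakly compact set of measures on $K$. Restriction to an ideal preserves the lattice operations. Hence the $\psi_j$ restrict to mutually singular measures dominated by variations of members of this set, and their masses $\psi_j(u)$ tend to zero. Thus $(\psi_j)$ is weak-$*$ null. By Lemma~\ref{lem:positive} it is weakly null.

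The disjoint sequence theorem \cite[Theorem~4.36]{AB} now gives, for $0\le x^{**}\in X^{**}$ and $\varepsilon>0$, a positive $\psi\in X^*$ with $x^{**}((|\phi|-\psi)_+)<\varepsilon$ for all $\phi\in\mathcal H$. Consequently, every point of the weak-$*$ closure of $\mathcal H$ in $X^{***}$ is order continuous on $X^{**}$. The lattice $X^*$ is $2$-concave, so it contains no copy of $c_0$. Therefore all order continuous functionals on $X^{**}$ belong to $X^*$ \cite[Theorem~4.60]{AB}. Hence $\mathcal H$ is relatively weakly compact, and $X$ has property $(V)$.

If $\U$ is countably incomplete, then $X$ is Grothendieck by Proposition~\ref{prop:bridge}(i) and (iv). Otherwise $X=E$, since $E$ is separable, and $X$ is reflexive.
\end{proof}

\end{document}
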